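\documentclass[11pt, twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Noncommutative Multiparameter Supersymmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\spower}[2]{\left({#1}\!\downarrow\!{#2}\right)}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

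\begin{document}

\begin{abstract}
Laugwitz and Retakh attached an algebra of noncommutative shifted symmetric functions to any sequence of parameters. When the sequence is an arithmetic progression, they realized this algebra by rational functions in one list of noncommuting variables. We construct a realization for every sequence and for two lists of variables. For this super-realization we prove quasideterminant quotient formulas and a tableau formula for all ribbon Schur functions. We determine its kernel, and characterize its image by symmetry and a one-sided cancellation property. The characterization is a noncommutative analogue of Stembridge's theorem and contains Wilson's theorem on invariant polynomials. We also strengthen the shifted MacMahon formula to an explicit rule for all structure constants of the ribbon basis.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

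Throughout, $\Bbbk$ is a field containing $\mQ$ and $a=(a_i)_{i\in\mZ}$ is a sequence in $\Bbbk$. Schur functions have an inhomogeneous deformation depending on $a$, see \cite{Mac,Mol2}. It includes the shifted Schur functions of \cite{OO}, which are functions of the row lengths of a Young diagram, and the Frobenius--Schur functions of \cite{ORV}, which are functions of its two lists of Frobenius coordinates.

Laugwitz--Retakh \cite{LR} carried this deformation over to the noncommutative symmetric functions of \cite{Getal}. Their principal results are a MacMahon formula for a basis of shifted ribbon Schur functions and, for special $a$, a specialization to noncommuting variables. The present paper strengthens both. We recall the background first and list our results in Section \ref{summary}.

\subsection{Supersymmetric Functions}

A polynomial in commuting variables $x_1,\ldots,x_n,y_1,\ldots,y_m$ is \emph{supersymmetric} if it is symmetric in each list and becomes independent of $z$ under $x_1=z$, $y_1=-z$. Stembridge \cite{Ste} proved that the algebra of such polynomials is generated by the coefficients of
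\begin{equation}\label{commseries}
\frac{(t+y_1)\cdots(t+y_m)}{(t-x_1)\cdots(t-x_n)},
\end{equation}
expanded at $t=\infty$. Multiparameter Schur functions in this realization, and their tableau formulas, were studied in \cite{Mol1,ORV}. The structure constants of multiparameter Schur functions are, with a suitable sign convention, positive in the differences of consecutive parameters \cite{Gra,KT,Mol3}.

\subsection{Symmetric Functions of Noncommuting Variables}

The algebra $\Sym=\Bbbk\langle S_1,S_2,\ldots\rangle$ was realized in \cite[Section 7.1]{Getal} by quotients of Vandermonde quasideterminants in noncommuting variables $x_1,\ldots,x_n$. Gelfand--Retakh \cite{GR} showed that these quotients are polynomials in certain conjugates $u_1,\ldots,u_n$ of the variables, the \emph{pseudo-roots}. Wilson \cite{Wil} proved their conjecture that every polynomial in the $u_i$ which is symmetric in the $x_i$ arises from $\Sym$.

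Differences of two ordered alphabets are also familiar in the noncommutative theory, see \cite{KLT,BL}. There the letters are formal, and no symmetry in underlying variables is involved. Aval--F\'eray--Novelli--Thibon \cite{AFNT} solved a noncommutative form of Stembridge's cancellation equation without a symmetry condition. Its solutions form the algebra of word quasi-symmetric functions, which is larger than $\Sym$.

\subsection{Noncommutative Shifted Symmetric Functions}

The algebra $\Sym^a$ of \cite{LR} has a basis of $a$-shifted ribbon Schur functions $R_{I;a}$. For compositions $I=(i_1,\ldots,i_n)$ and $J=(j_1,\ldots,j_m)$ with $m\geq 2$, the Shifted MacMahon Formula \cite[Section 2.4]{LR} reads
\begin{equation}\label{macmahon}
R_{I;a}^{[s]}R_{J;a}=R_{I\cdot J;a}+R_{I\triangleright J;a},\qquad s=i_n+j_1+\ldots+j_{m-1}.
\end{equation}
Here $I\cdot J$ is the concatenation, and $I\triangleright J$ is obtained from it by merging $i_n$ and $j_1$ into one part. The left factor is a shift of a basis element, so Eq.~\eqref{macmahon} does not give the structure constants of the basis. In \cite{LR}, only their top degree part and some special products are computed.

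The Specialization Theorem \cite[Section 3.1]{LR} writes the generators $S_{k;a}$ and $\Lambda_{k;a}$ as quotients of quasideterminants in one list of variables. It assumes that $a$ is \emph{equidistant}, that is, $a_{i+1}-a_i$ is constant. The lack of a super-realization, which is needed for Frobenius--Schur functions, is pointed out in \cite[Section 2.1]{LR}. We know of no later work removing these restrictions.

\subsection{Summary}\label{summary}

In Section \ref{ribbons} we factor every $R_{I;a}$ into linear forms in two letters. From this we derive all structure constants of the ribbon basis as sums over subwords (Theorem \ref{LRrule}). If $J$ has at least two parts, the rule for $R_{I;a}R_{J;a}$ has no cancellation: each coefficient is, up to an explicit sign, positive in the differences $a_{i+1}-a_i$. If $J$ has one part, at most one coefficient is an exception.

In Section \ref{spec} we define, for arbitrary $a$, a morphism $\pi_{n|m}$ from $\Sym^a$ to the free skew field on $x_1,\ldots,x_n,y_1,\ldots,y_m$. The specialization of \cite{LR} is the case where $m=0$ and $a$ is equidistant. We prove the following.
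\begin{itemize}
\item Transposed quasi-Schur functions specialize to quotients of two quasideterminants, for an explicit range of partitions (Theorem \ref{specialize}). For $m=0$ this range consists of all partitions with at most $n$ parts. For any $m$, the theorem and a duality account for all $S_{k;a}$ and $\Lambda_{k;a}$.
\item Every $R_{I;a}$ specializes to a sum over tableaux, with one linear factor for each box (Theorem \ref{tableau}).
\item The image of $\pi_{n|m}$ consists of the polynomials in the pseudo-roots which are symmetric in both lists and have a one-sided cancellation property (Theorem \ref{fundamental}). The case $m=0$ is Wilson's theorem, which our proof does not use.
\item The morphism $\pi_{n|m}$ is injective whenever $n,m\geq 1$. For $m=0$ we find its kernel and obtain stability under extension for all $a$ (Theorem \ref{stability}).
\end{itemize}
For $m=0$, equidistance is removed by a change of variables known from the commutative case \cite{Oko,Mol2}. The main work of Section \ref{spec} concerns the second list of variables.

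\subsection{Outlook}

For $m>0$, we do not have a quotient formula for every partition in the $(n,m)$-hook. Geometric sequences $a$ give the type of symmetry enjoyed by interpolation Macdonald polynomials (Example \ref{shifted}), but we do not construct noncommutative analogues of these polynomials. This question from \cite{LR}, and the question about coproducts raised there, are not settled here.

\section{Products of Multiparameter Ribbon Schur Functions}\label{ribbons}

This section recalls the algebra $\Sym^a$ and computes the multiplication table of its ribbon basis.

\subsection{Definitions}

We keep the notation $(\tau a)_i=a_{i+1}$, $\hat a_i=-a_{1-i}$ and $\spower{t}{a}^k=(t-a_1)\cdots(t-a_k)$ of \cite{LR}. The variable $t$ is central, all series are Laurent series in $t^{-1}$, and $\Res$ denotes the coefficient of $t^{-1}$. Define series $N_p=t^p+\ldots$, for $p\in\mZ$, by
\[
N_0=1,\qquad N_p=(t-a_p)N_{p-1}.
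\]
Then $\spower{t}{\tau^ia}^k=N_{i+k}/N_i$ and $\spower{-t}{\hat a}^k=(-1)^k/N_{-k}$. Moreover,
\begin{equation}\label{orth}
\Res\,(N_{j-1}/N_l)=\delta_{jl},
\end{equation}
since the quotient is a polynomial for $l<j$ and has leading term $t^{j-l-1}$ in all cases.

If $A$ is a square matrix and the submatrix $A^{pq}$ without row $p$ and column $q$ is invertible, the \emph{quasideterminant} is $|A|_{pq}=A_{pq}-\mathbf r\,(A^{pq})^{-1}\mathbf c$. Here $\mathbf r$ and $\mathbf c$ are the remaining parts of that row and column \cite{GGRW}. It is left linear in row $p$ and vanishes if this row equals another one. Over a skew field, it is nonzero exactly when $A$ is invertible.

\begin{definition}[{\cite[Sections 2.1, 2.2]{LR}}]
Let $\Sym^a=\Bbbk\langle S_{1;a},S_{2;a},\ldots\rangle$ and $S_{0;a}=1$. The series $\sigma^a$, the shifts $S^{[s]}_{k;a}$ and the elementary functions $\Lambda_{k;a}$ are given by
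\begin{equation}\label{series}
\sigma^a(t)=\sum_{k\geq0}\frac{S_{k;a}}{N_k}=\sum_{k\geq 0}\frac{S_{k;a}^{[s]}}{\spower{t}{\tau^{-s}a}^k},\qquad
\sigma^a(t)^{-1}=\sum_{k\geq0}(-1)^k\Lambda_{k;a}N_{-k}.
\end{equation}
\end{definition}

Put $T_{ij}=S_{j-i;a}^{[-i]}$ for $i\leq j$, and $T_{ij}=0$ for $i>j$. By Eqs.~\eqref{orth} and \eqref{series},
\begin{equation}\label{T}
\frac{\sigma^a}{N_i}=\sum_{j}\frac{T_{ij}}{N_j},\qquad T_{ij}=\Res\frac{\sigma^aN_{j-1}}{N_i}.
\end{equation}
We also write $\sigma^a=\sum_{k\geq0}S_kt^{-k}$, as in \cite[Section 2.8]{LR}. By triangularity, each of the families $(S_k)_{k\geq 1}$ and $(\Lambda_{k;a})_{k\geq1}$ generates $\Sym^a$ freely. Assigning degree $k$ to $S_k$, $S_{k;a}$ or $\Lambda_{k;a}$ gives one and the same filtration.

Let $I=(i_1,\ldots,i_n)$ be a nonempty composition of degree $d_I$. It determines integers $p_0<\ldots<p_n$ by $p_k-p_{k-1}=i_k$ and $p_{n-1}=0$. We set
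\[
\Pos(I)=\{p_0+1,p_0+2,\ldots,p_n-1\},\qquad \Des(I)=\{p_1,\ldots,p_{n-1}\}.
\]

\begin{definition}[{\cite[Section 2.4]{LR}}]
The \emph{$a$-shifted ribbon Schur function} of $I$ is
\begin{equation}\label{ribbon}
R_{I;a}=(-1)^{n-1}\bigl|(T_{p_{k-1}p_l})_{k,l=1}^n\bigr|_{1n}=\sum(-1)^{n-k}\,T_{q_0q_1}T_{q_1q_2}\cdots T_{q_{k-1}q_k},
\end{equation}
where the sum runs over all subsequences $p_0=q_0<\ldots<q_k=p_n$ of $p_0,\ldots,p_n$.
\end{definition}

The second equality is the expansion of an almost triangular quasideterminant \cite[Proposition 2.6]{Getal}. Together with $1$, the $R_{I;a}$ form a basis of $\Sym^a$ \cite[Section 2.4]{LR}.

\subsection{A Factorization}

Consider the free algebra $\Bbbk\langle H,V\rangle$, and put $E=H+V$. Let $\Sym^a_+$ be the span of the nonempty monomials in the $S_k$. Since $H$ and $E$ are also free generators, the rule
\[
\Phi(S_{k_1}S_{k_2}\cdots S_{k_l})=H^{k_1-1}EH^{k_2-1}E\cdots EH^{k_l-1}
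\]
defines a linear isomorphism $\Phi\colon\Sym^a_+\to\Bbbk\langle H,V\rangle$. This is the usual encoding of compositions by binary words, used for instance in \cite{Hof}. It satisfies
\begin{equation}\label{phiprod}
\Phi(fg)=\Phi(f)\,E\,\Phi(g).
\end{equation}

Introduce the \emph{labelled letters} $H_p=H-a_p$ and $V_p=V+a_p$, so that $H_p+V_p=E$ for every $p$. For a word $w$ in $H,V$, let $[w]_q$ be the product of its letters, labelled from left to right by consecutive integers ending with $q-1$. Further, let
\[
w(I)=H^{i_1-1}VH^{i_2-1}V\cdots VH^{i_n-1}.
\]
The map $I\mapsto w(I)$ is a bijection from nonempty compositions to words. We index the letters of $w(I)$ by $\Pos(I)$. The letters $V$ then occupy the positions in $\Des(I)$.

\begin{proposition}\label{factor}
For every composition $I=(i_1,\ldots,i_n)$ we have $\Phi(R_{I;a})=[w(I)]_{i_n}$.
\end{proposition}
\begin{proof}
As $\Res(\sigma^at^k)=S_{k+1}$, we have $\Phi(\Res(\sigma^ag))=g(H)$ for all $g\in\Bbbk[t]$. Hence Eq.~\eqref{T} gives $\Phi(T_{ij})=H_{i+1}\cdots H_{j-1}$ for $i<j$. In $[w(I)]_{i_n}$, replace each $V_p$ by $E-H_p$ and expand. By Eq.~\eqref{phiprod}, the result is the image under $\Phi$ of the sum in Eq.~\eqref{ribbon}.
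\end{proof}

The proposition lifts the product formula for a ribbon in one pair of commuting variables from \cite[Section 4]{ORV}. Homogeneous factorized bases of $\Sym$ are studied in \cite{LNT}.

\subsection{The Structure Constants}

For compositions $I,K$ and $s\geq 0$, put $\nu=d_I-d_K$ and
\begin{equation}\label{cdef}
c_I^K(s)=\sum_{b_1>\ldots>b_\nu}\ \prod_{k=1}^{\nu}\bigl(a_{b_k}-a_{b_k-s+k-1}\bigr).
\end{equation}
The sum runs over the sets $\{b_1,\ldots,b_\nu\}\subseteq\Pos(I)$ whose deletion turns $w(I)$ into $w(K)$. Let $\varepsilon_I^K=(-1)^{h(I)-h(K)}$, where $h(I)$ counts the letters $H$ in $w(I)$. We also need
\begin{equation}\label{gdef}
g_\nu(i,j)=\sum_{0\leq b_1<\ldots<b_\nu<j}\ \prod_{k=1}^{\nu}\bigl(a_{b_k+i-k+1}-a_{b_k}\bigr).
\end{equation}
Note that $c_I^K(s)=0$ for $\nu>s$, because the factor with $k=s+1$ is zero. Likewise $g_\nu(i,j)=0$ for $\nu>i$.

\begin{lemma}\label{straighten}
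For $I=(i_1,\ldots,i_n)$, $s\geq 0$ and $i,j\geq1$,
\begin{align}
[w(I)]_{i_n}&=\sum_K\varepsilon_I^Kc_I^K(s)\,[w(K)]_{i_n-s},\label{str1}\\
H_0H_1\cdots H_{j-1}&=\sum_{\nu=0}^{j}g_\nu(i,j)\,H_iH_{i+1}\cdots H_{i+j-\nu-1}.\label{str2}
\end{align}
\end{lemma}
\begin{proof}
We relabel one letter at a time, using
\[
H_b=H_{b'}-(a_b-a_{b'}),\qquad V_b=V_{b'}+(a_b-a_{b'}).
\]
In each step, the letter is either kept with the new label $b'$, or deleted and replaced by a scalar.

For Eq.~\eqref{str1}, proceed from right to left. In a term where $k-1$ letters have been deleted so far, use $b'=b-s+k-1$ for the letter labelled $b$. The letters that are kept then have consecutive labels ending with $i_n-s-1$. Deleting the positions $b_1>\ldots>b_\nu$ contributes the product in Eq.~\eqref{cdef}, and one sign for each deleted $H$.

For Eq.~\eqref{str2}, proceed from left to right, and use $b'=b+i-k+1$ after $k-1$ deletions.
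\end{proof}

\begin{theorem}[Littlewood--Richardson Rule]\label{LRrule}
Let $I=(i_1,\ldots,i_n)$ and $J=(j_1,\ldots,j_m)$ be compositions, and put $s=i_n+d_J-j_m$. If $m\geq2$, then
\begin{equation}\label{LR1}
R_{I;a}R_{J;a}=\sum_K\varepsilon_I^Kc_I^K(s)\,\bigl(R_{K\cdot J;a}+R_{K\triangleright J;a}\bigr),
\end{equation}
and the basis elements on the right are pairwise distinct. If $J=(j)$, then
\begin{equation}\label{LR2}
R_{I;a}R_{(j);a}=\sum_K\varepsilon_I^Kc_I^K(i_n)\,R_{K\cdot(j);a}+\sum_{\nu=0}^{\min(i_n,j)}g_\nu(i_n,j)\,R_{(i_1,\ldots,i_{n-1},i_n+j-\nu);a}.
\end{equation}
Only $R_{(i_1,\ldots,i_{n-1},j);a}$ can occur in both sums.
\end{theorem}
\begin{proof}
Let $q=j_m-d_J=i_n-s$. The labels in $[w(J)]_{j_m}$ start at $q+1$. By Eq.~\eqref{phiprod} and Proposition \ref{factor},
\begin{equation}\label{split}
\Phi(R_{I;a}R_{J;a})=[w(I)]_{i_n}V_q\,[w(J)]_{j_m}+[w(I)]_{i_n}H_q\,[w(J)]_{j_m}.
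\end{equation}
Apply Eq.~\eqref{str1} to $[w(I)]_{i_n}$ and observe that
\[
[w(K)]_qV_q[w(J)]_{j_m}=[w(K\cdot J)]_{j_m},\qquad [w(K)]_qH_q[w(J)]_{j_m}=[w(K\triangleright J)]_{j_m}.
\]
The last part of $K\cdot J$ is $j_m$, and for $m\geq2$ so is that of $K\triangleright J$. Thus Proposition \ref{factor} yields Eq.~\eqref{LR1}. Its terms are distinct because the words $w(K)Vw(J)$ and $w(K)Hw(J)$ are.

For $J=(j)$, the same argument turns the first summand of Eq.~\eqref{split} into the first sum of Eq.~\eqref{LR2}. The second summand is $\Phi(R_{I;a})H_0\cdots H_{j-1}$. By Eq.~\eqref{str2} with $i=i_n$ and Proposition \ref{factor}, it gives the second sum. A term of that sum has last part $j$ only if $\nu=i_n$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Apart from that of the common term in Eq.~\eqref{LR2}, every coefficient of $R_{I;a}R_{J;a}$ is, up to an overall sign, a polynomial in the differences $a_{i+1}-a_i$ with nonnegative integer coefficients.
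\item Let $a$ be a strictly increasing sequence in $\mQ$. Then $K$ contributes to Eq.~\eqref{LR1} if and only if $w(K)$ arises from $w(I)$ by deleting at most $s$ letters.
\item If $a_{i+1}-a_i=c$ for all $i$, then
\[
c_I^K(s)=c^\nu\,\nu!\binom{s}{\nu}\binom{w(I)}{w(K)},\qquad g_\nu(i,j)=c^\nu\,\nu!\binom{i}{\nu}\binom{j}{\nu},
\]
where $\binom{w}{w'}$ counts the occurrences of $w'$ as a subsequence of $w$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the $k$-th factor of Eq.~\eqref{cdef}, the first index exceeds the second by $s-k+1$, which is positive for $k\leq s$. The same holds in Eq.~\eqref{gdef} with $i$ in place of $s$.
\end{proof}

\begin{example}
Let $a_i=i-1$ and omit $a$ from the notation. For $I=(2,1)$ and $J=(1,1)$ we have $w(I)=HV$ and $s=2$, so
\[
R_{21}R_{11}=R_{2111}+R_{221}+2(R_{211}+R_{31})-2(R_{1111}+R_{121})-2(R_{111}+R_{21}).
\]
The exception in part (1) does occur. For general $a$, the coefficient of $R_{(1,2);a}$ in $R_{(1,2);a}R_{(2);a}$ is $(a_2-a_0)(a_2-a_1)-(a_1-a_{-1})(a_0-a_{-1})$.
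\end{example}

\section{Specialization}\label{spec}

We now realize $\Sym^a$ in the free skew field $\mF$ on two lists of variables $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$, where $n,m\geq0$. No assumption is made on $a$.

We use one standard property of $\mF$. Rational expressions representing the same element agree on every tuple of square matrices over $\Bbbk$ at which both are defined \cite{Ami,KVV}. For $\gamma\in\Bbbk^{n+m}$, let $\cO_\gamma\subset\mF$ be the subring of elements represented by an expression defined at $\gamma$. Evaluating at $\gamma+\xi$ in the truncated free algebras on $\xi_1,\ldots,\xi_{n+m}$ then gives a homomorphism
\[
\cO_\gamma\longrightarrow\Bbbk\langle\!\langle\xi_1,\ldots,\xi_{n+m}\rangle\!\rangle,
\]
the \emph{Taylor expansion} at $\gamma$. Elements with nonzero value at $\gamma$ are invertible in $\cO_\gamma$. By Gaussian elimination, a square matrix over $\cO_\gamma$ is invertible if its value at $\gamma$ is.

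\subsection{Supersymmetric Specialization}

For $f=\sum f_lt^l\in\mF[t]$ and $z\in\mF$, write $f(z)=\sum f_lz^l$. Following \cite{GR}, put $P_0=Q_0=1$ and define the \emph{pseudo-roots} $u_k$, $v_k$ recursively by
\begin{align*}
u_k&=P_{k-1}(x_k)\,x_k\,P_{k-1}(x_k)^{-1},& P_k&=(t-u_k)P_{k-1},\\
v_k&=Q_{k-1}(-y_k)\,y_k\,Q_{k-1}(-y_k)^{-1},& Q_k&=(t+v_k)Q_{k-1}.
\end{align*}
Part (2) of the next lemma is the noncommutative Vieta theorem of \cite{GR}.

\begin{lemma}\label{pseudo}
Let $\gamma\in\Bbbk^{n+m}$ have pairwise distinct coordinates.
\begin{enumerate}
\item The elements $u_k,v_k$ are defined and lie in $\cO_\gamma$. Their Taylor expansions agree with those of $x_k,y_k$ in degrees $0$ and $1$. They freely generate a subalgebra $\cP_{n|m}$ of $\mF$.
\item A polynomial $f$ vanishes at $x_1,\ldots,x_k$ if and only if $f\in\mF[t]P_k$. Hence $P_k$ is symmetric in $x_1,\ldots,x_k$. The same holds for $Q_k$ and $-y_1,\ldots,-y_k$.
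\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $\theta=P_{k-1}(x_k)$ has the value $\prod_{i<k}(\gamma_k-\gamma_i)\neq0$ at $\gamma$. So $u_k\in\cO_\gamma$, and its expansion is $\gamma_k+\theta\xi_k\theta^{-1}=\gamma_k+\xi_k+\ldots$. The same applies to $v_k$. After subtracting constants, the pseudo-roots have lowest terms $\xi_1,\ldots,\xi_{n+m}$, so they satisfy no polynomial relation.

The identity $(gf)(z)=\sum g_lf(z)z^l$ shows that the polynomials vanishing at $z$ form a left ideal. It also gives $P_k(x_k)=\theta x_k-u_k\theta=0$. Thus $\mF[t]P_k$ vanishes at $x_1,\ldots,x_k$. No nonzero polynomial of degree less than $k$ does, since the Vandermonde matrix is invertible at $\gamma$. Division with remainder completes the proof.
\end{proof}

\begin{definition}
The algebra morphism $\pi_{n|m}\colon\Sym^a\to\cP_{n|m}$, written $f\mapsto f(x/y)$, is defined by
\begin{equation}\label{specseries}
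\sigma^a(t)\longmapsto\frac{Q_mP_n^{-1}}{N_{m-n}}=\frac{1}{N_{m-n}}\,(t+v_m)\cdots(t+v_1)(t-u_1)^{-1}\cdots(t-u_n)^{-1}.
\end{equation}
\end{definition}

The right hand side has leading term $1$, so this prescribes the images of the free generators $S_k$.

Substituting a scalar for $x_n$ replaces $u_n$ by that scalar and leaves the other pseudo-roots unchanged. It therefore defines a morphism $\cP_{n|m}\to\cP_{n-1|m}$, and similarly for $y_m$.

\begin{proposition}\label{basic}
Let $f\in\Sym^a$.
\begin{enumerate}
\item The function $f(x/y)$ is symmetric in $x$ and in $y$.
\item Setting $x_n=a_{m-n+1}$ in $\pi_{n|m}(f)$ gives $\pi_{n-1|m}(f)$. Setting $y_m=-a_{m-n}$ gives $\pi_{n|m-1}(f)$. Setting $x_n=-y_m\in\Bbbk$ gives $\pi_{n-1|m-1}(f)$.
\item For all $k$ we have $\Lambda_{k;a}(x/y)=S_{k;\hat a}(y/x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemma \ref{pseudo}, and part (2) from Eq.~\eqref{specseries} and $N_p=(t-a_p)N_{p-1}$. For (3), exchanging $x$ and $y$ replaces $P_n$ by $(-1)^mQ_m(-t)$ and $Q_m$ by $(-1)^nP_n(-t)$. The series $\hat N_p$ attached to $\hat a$ satisfy $\hat N_p(-t)=(-1)^p/N_{-p}(t)$. Hence $\sigma^{\hat a}(-t)=\sum_k(-1)^kS_{k;\hat a}N_{-k}$ specializes at $(y/x)$ to $N_{m-n}P_nQ_m^{-1}$. This is the inverse of the series in Eq.~\eqref{specseries}. Now compare with Eq.~\eqref{series}.
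\end{proof}

\begin{example}\label{shifted}
Let $m=0$ and introduce variables $z_i$ by $x_i=z_i+a_{1-i}-a_1$. By Proposition \ref{basic}, the specialized functions are stable under $z_n=a_1$ and invariant under
\[
(z_i,z_{i+1})\longleftrightarrow(z_{i+1}-c_i,\,z_i+c_i),\qquad c_i=a_{1-i}-a_{-i}.
\]
If $a$ is equidistant, then $\spower{x_j}{\tau^{-n}a}^l=\spower{z_j}{\tau^{j-n}a}^l$. The quasideterminant which specializes $(\sigma^a)^{-1}$ in \cite[Section 3.1]{LR} is therefore $N_{-n}$ times a monic polynomial of degree $n$ vanishing at all $x_j$, so it equals $N_{-n}P_n$. Thus $\pi_{n|0}$ is the specialization of \cite{LR} in the variables $z_i$.

For $a_i=q^{i-1}$ one may put $x_i=q^{-i}z_i$ instead. This gives functions symmetric in the $q^{-i}z_i$ and stable under $z_n=1$, as in the theory of interpolation Macdonald polynomials \cite{Oko}.
\end{example}

\begin{example}
For $m=n$ and commuting variables, Eq.~\eqref{specseries} becomes Eq.~\eqref{commseries}. With $a_i=i-1/2$, the morphism $\pi_{n|n}$ therefore lifts the super-realization used for Frobenius--Schur functions in \cite{ORV}.
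\end{example}

\subsection{Quotients of Quasideterminants}

For a partition $\lambda=(1\leq\lambda_1\leq\ldots\leq\lambda_k)$, consider the $k\times k$-matrix $M$ with entries
\[
M_{sr}=S_{\lambda_s+s-r;a}^{[k-r]}=T_{r-k,\,\lambda_s+s-k}.
\]
We call $\breve S^{\,\mathrm t}_{\lambda;a}=(-1)^{k-1}|M|_{k1}$ the \emph{transposed quasi-Schur function}. The quasi-Schur function of \cite[Section 2.7]{LR} uses the transpose of $M$, so the two differ by the anti-automorphism fixing all $S_k$. We write $\breve S^{\,\mathrm t}_{\lambda;a}(x/y)$ for the same expression with specialized entries.

\begin{lemma}\label{rowcol}
We have $\breve S^{\,\mathrm t}_{(k);a}=S_{k;a}$ and $\breve S^{\,\mathrm t}_{(1^k);a}=\Lambda_{k;a}$.
\end{lemma}
\begin{proof}
The first equality is clear. For the second, multiply the first identity of Eq.~\eqref{T} on the left by $(\sigma^a)^{-1}$ and take residues. By Eqs.~\eqref{orth} and \eqref{series},
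\[
\sum_{j=1-k}^{1}(-1)^{1-j}\Lambda_{1-j;a}T_{ij}=0\qquad\text{for }1-k\leq i\leq0.
\]
So the last row of $M$ equals $(-1)^{k-1}\Lambda_{k;a}\cdot(1,0,\ldots,0)$ plus a left linear combination of the other rows. Since $M^{k1}$ is unitriangular, $|M|_{k1}=(-1)^{k-1}\Lambda_{k;a}$.
\end{proof}

As in the commutative case \cite{GG}, we let the $y_j$ take the place of some of the parameters. Define monic polynomials $F_l$ of degree $l$ by $F_l=Q_l$ for $0\leq l\leq m$, and $F_l=Q_mN_{l-n}/N_{m-n}$ for $l\geq m$. In the latter case,
\[
F_l(x_j)=Q_m(x_j)\spower{x_j}{\tau^{m-n}a}^{l-m}.
\]
For distinct integers $l_1,\ldots,l_n\geq0$, write
\[
\bigl|l_1,\ldots,l_{n-1},\boxed{l_n}\bigr|=\bigl|(F_{l_i}(x_j))_{i,j=1}^n\bigr|_{nn}.
\]
Evaluate this matrix at a point $\gamma$ with distinct coordinates. Its determinant is a polynomial in $\gamma$ whose top degree part in $\gamma_1,\ldots,\gamma_n$ is $\det(\gamma_j^{l_i})\neq0$. The same applies after removing the last row and column. Hence the matrix is invertible over $\mF$, and the quasideterminant is defined and nonzero.

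\begin{theorem}[Specialization]\label{specialize}
Let $\lambda=(1\leq\lambda_1\leq\ldots\leq\lambda_k)$ satisfy $k\leq n$ and $\lambda_1-k\geq m-n$. Put $l_s=\lambda_s+s+n-k-1$, and let $L$ be the list $0,1,\ldots,n-k-1,l_1,\ldots,l_{k-1}$. Then $\breve S^{\,\mathrm t}_{\lambda;a}(x/y)$ is defined, and
\begin{equation}\label{quot}
\breve S^{\,\mathrm t}_{\lambda;a}(x/y)=(-1)^{k-1}\bigl|L,\boxed{l_k}\bigr|\cdot\bigl|L,\boxed{n-k}\bigr|^{-1}.
\end{equation}
In particular, for $n,k\geq1$ and $k>m-n$,
\begin{equation}\label{quotS}
S_{k;a}(x/y)=\bigl|0,\ldots,n-2,\boxed{n+k-1}\bigr|\cdot\bigl|0,\ldots,n-2,\boxed{n-1}\bigr|^{-1}.
\end{equation}
For $1\leq k\leq\min(n,n-m+1)$, with $L$ the list $0,\ldots,n-1$ without $n-k$,
\begin{equation}\label{quotL}
\Lambda_{k;a}(x/y)=(-1)^{k-1}\bigl|L,\boxed{n}\bigr|\cdot\bigl|L,\boxed{n-k}\bigr|^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
The list $L$ has $n-1$ distinct entries, and contains neither $n-k$ nor $l_k$. By Lemma \ref{pseudo} and the invertibility just noted, the $F_l$ with $l\in L\cup\{n-k\}$ form a basis of the left vector space $\mF[t]/\mF[t]P_n$. Write
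\begin{equation}\label{relation}
F_{l_k}\equiv\kappa F_{n-k}+\sum_{l\in L}\kappa_lF_l\pmod{\mF[t]P_n}.
\end{equation}
We compute $\kappa$ in two ways. First, evaluate Eq.~\eqref{relation} at $x_1,\ldots,x_n$. Linearity in the boxed row gives $\bigl|L,\boxed{l_k}\bigr|=\kappa\,\bigl|L,\boxed{n-k}\bigr|$.

Second, consider the left linear map
\[
\rho\colon\mF[t]\to\mF^k,\qquad\rho(f)=\Bigl(\Res\frac{fP_n^{-1}}{N_i}\Bigr)_{i=1-k}^{0}.
\]
It vanishes on $\mF[t]P_n$, since $1/N_i$ is a polynomial for $i\leq0$. The series $F_lP_n^{-1}/N_i$ has leading term $t^{l-n-i}$. Therefore $\rho(F_l)=0$ for $l<n-k$, and the rows $\rho(F_{n-k}),\ldots,\rho(F_{n-1})$ form a lower unitriangular matrix. In particular, $\rho$ is surjective and $\rho(F_{n-k})=\epsilon:=(1,0,\ldots,0)$.

Our hypothesis says that $l_s\geq m$ for all $s$. So $F_{l_s}P_n^{-1}$ is the specialization of $\sigma^aN_{l_s-n}$. By Eq.~\eqref{T}, $\rho(F_{l_s})$ is the $s$-th row $M_s$ of the specialized matrix $M$. Surjectivity now shows that $\epsilon,M_1,\ldots,M_{k-1}$ span $\mF^k$, so $M^{k1}$ is invertible. Applying $\rho$ to Eq.~\eqref{relation} gives $M_k=\kappa\epsilon+\sum_{s<k}\kappa_{l_s}M_s$, whence $|M|_{k1}=\kappa$. This proves Eq.~\eqref{quot}. The other two formulas follow by Lemma \ref{rowcol}.
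\end{proof}

\begin{remark}
If $n,m\geq1$, the values of $k$ not covered by Eqs.~\eqref{quotS} and \eqref{quotL} are covered after applying Proposition \ref{basic}(3). If $m=0$, the only condition on $\lambda$ is $k\leq n$. For $m=0$ and equidistant $a$, Eqs.~\eqref{quotS} and \eqref{quotL} are the two quotient formulas of \cite[Section 3.1]{LR}, by Example \ref{shifted}. The vanishing for $k>n$ stated in the arXiv version of that theorem holds for $\Lambda_{k;a}$ only.
\end{remark}

\begin{example}
For $n=2$, $m=1$ and $k\geq 1$,
\[
S_{k;a}(x/y)=\Bigl((x_2+y_1)\spower{x_2}{\tau^{-1}a}^{k}-(x_1+y_1)\spower{x_1}{\tau^{-1}a}^{k}\Bigr)(x_2-x_1)^{-1}.
\]
\end{example}

\subsection{A Tableau Formula}

Let $r=\max(n,m)$. We complete the shorter list of pseudo-roots by the scalars $v_j=-a_{j-n}$ for $m<j\leq r$, or $u_i=a_{m-i+1}$ for $n<i\leq r$. The series in Eq.~\eqref{specseries} then equals
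\begin{equation}\label{padded}
(t+v_r)\cdots(t+v_1)(t-u_1)^{-1}\cdots(t-u_r)^{-1}.
\end{equation}
Consider words $\alpha=\alpha_i\alpha_{i+1}\cdots\alpha_{j-1}$, indexed by an interval of integers, in the alphabet
\[
\bar r<\ldots<\bar1<1<\ldots<r.
\]
Such a word has a \emph{descent} at $p$ if $\alpha_{p-1}>\alpha_p$, or if $\alpha_{p-1}=\alpha_p$ is barred. Its \emph{weight} is the ordered product $\wt(\alpha)=\wt_i(\alpha_i)\cdots\wt_{j-1}(\alpha_{j-1})$, where
\[
\wt_p(k)=u_k-a_{p+k-r},\qquad\wt_p(\bar k)=v_k+a_{p+k-r}.
\]
These weights are modelled on the commutative ones of \cite{Mol1}. Words with a prescribed descent set are the reading words of the supertableaux of a given ribbon shape.

\begin{theorem}[Tableau Formula]\label{tableau}
For every composition $I=(i_1,\ldots,i_l)$,
\[
R_{I;a}(x/y)=\sum_\alpha\wt(\alpha),
\]
where $\alpha$ runs over the words indexed by $i_l-d_I,\ldots,i_l-1$ with descent set $\Des(I)$.
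\end{theorem}
\begin{proof}
Let $\sigma_e$ be the product of the first $e$ factors in Eq.~\eqref{padded}, and let $\delta_e$ be its degree in $t$. Let $G_e(i,j)$ be the total weight of the words $\alpha_i\cdots\alpha_{j-1}$ without descents in the first $e$ letters of the alphabet. We claim that
\begin{equation}\label{transfer}
\frac{\sigma_e}{N_i}=\sum_{j\geq i}\frac{G_e(i,j)}{N_{j-\delta_e}}.
\end{equation}
This is clear for $e=0$. If the next factor is $t+v_k$, then $\delta_e=r-k$ and
\[
\frac{t+v_k}{N_{j-\delta_e}}=\frac{1}{N_{j-\delta_{e+1}}}+\frac{\wt_j(\bar k)}{N_{j+1-\delta_{e+1}}}.
\]
If it is $(t-u_k)^{-1}$, then $\delta_e=r-k+1$. Iterating $(t-a_p)(t-u_k)^{-1}=1+(u_k-a_p)(t-u_k)^{-1}$ gives
\[
\frac{(t-u_k)^{-1}}{N_{j-\delta_e}}=\sum_{b\geq0}\frac{\wt_j(k)\cdots\wt_{j+b-1}(k)}{N_{j+b-\delta_{e+1}}}.
\]
These identities append at most one letter $\bar k$, respectively any number of letters $k$, to a word. This proves Eq.~\eqref{transfer} by induction.

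For $e=2r$, comparison with Eq.~\eqref{T} shows that $T_{ij}(x/y)=G_{2r}(i,j)$. Hence $T_{q_0q_1}\cdots T_{q_{k-1}q_k}$ specializes to the total weight of the words whose descents lie in $\{q_1,\ldots,q_{k-1}\}$. The theorem follows from Eq.~\eqref{ribbon} by inclusion and exclusion.
\end{proof}

\subsection{The Fundamental Theorem}

We now describe the image of $\pi_{n|m}$. The group $\mathfrak S_n\times\mathfrak S_m$ acts on $\mF$ by permuting the variables. This action does not preserve $\cP_{n|m}$ in general.

\begin{definition}\label{superdef}
A polynomial $f\in\cP_{n|m}$ is \emph{supersymmetric} if it has the following properties.
\begin{enumerate}
\item As an element of $\mF$, it is fixed by $\mathfrak S_n\times\mathfrak S_m$.
\item If $n,m\geq1$, adjoin to $\cP_{n|m}$ a noncommuting variable $D$ subject only to $u_1D=v_1D=0$. Then $f$ is unchanged when $u_1$ is replaced by $u_1+D$ and $v_1$ by $v_1-D$, the other pseudo-roots being fixed.
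\end{enumerate}
\end{definition}

Putting $u_1=v_1=0$ in (2) gives the literal analogue of Stembridge's cancellation property. That weaker condition would not suffice, see Remark \ref{weak}.

\begin{theorem}[Fundamental Theorem]\label{fundamental}
For all $a$, $n$ and $m$, the image of $\pi_{n|m}$ is the algebra of supersymmetric polynomials in $\cP_{n|m}$.
\end{theorem}

The proof compares coefficients. Let $\langle f,w\rangle$ be the coefficient in $f$ of a word $w$ in $u_1,\ldots,u_n$, $v_1,\ldots,v_m$. Descents of $w$ are defined by reading $u_i$ as $i$ and $v_j$ as $\bar j$. A \emph{move} changes one letter of a word in one of the following ways.
\begin{enumerate}
\item[(M1)] $u_i\leftrightarrow u_{i+1}$, if the letter is not preceded by $u_{i+1}$ and not followed by $u_i$.
\item[(M2)] $v_j\leftrightarrow v_{j+1}$, if the letter is not preceded by $v_{j+1}$ and not followed by $v_j$.
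\item[(M3)] $u_1\leftrightarrow v_1$, if the letter is preceded by neither $u_1$ nor $v_1$.
\end{enumerate}
Here ``preceded'' and ``followed'' refer to immediate neighbours.

\begin{lemma}\label{moves}
If $f$ is supersymmetric, then $\langle f,w\rangle$ does not change under moves.
\end{lemma}
\begin{proof}
The algebra in Definition \ref{superdef}(2) has a basis consisting of the words with no factor $u_1D$ or $v_1D$. Let $w',w''$ be words in the pseudo-roots, with $w'$ not ending in $u_1$ or $v_1$. After the substitution, the coefficient of $w'Dw''$ in $f$ is $\langle f,w'u_1w''\rangle-\langle f,w'v_1w''\rangle$. It must vanish, which settles (M3).

We treat (M1), the argument for (M2) being identical. Let $\varsigma$ be the automorphism of $\mF$ exchanging $x_i$ and $x_{i+1}$. It fixes all $Q_k$, and all $P_k$ with $k\neq i$. Hence it fixes all pseudo-roots except $u_i,u_{i+1}$, and it fixes $(t-u_{i+1})(t-u_i)$. Put
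\[
A=u_i,\qquad B=\varsigma(u_{i+1}),\qquad C=\varsigma(u_i)-u_i.
\]
Invariance of $u_i+u_{i+1}$ gives $u_{i+1}=B+C$. Invariance of $u_{i+1}u_i$ gives $(B+C)A=B(A+C)$, that is, $CA=BC$. Showing only the arguments $u_i$ and $u_{i+1}$, the equation $f=\varsigma(f)$ reads
\begin{equation}\label{swap}
f(A,B+C)=f(A+C,B).
\end{equation}

\emph{Step 1: passage to a free group.} Choose $\gamma$ with distinct nonzero coordinates. By Lemma \ref{pseudo}, applied to both orderings of the variables, $C$ has the Taylor expansion
\[
(\gamma_{i+1}-\gamma_i)+(\xi_{i+1}-\xi_i)+\ldots.
\]
In particular, $B=CAC^{-1}$. Let $G$ be the free group on $n+m$ symbols, standing for $A$, $C$ and the pseudo-roots other than $u_i,u_{i+1}$. Each of these elements has an expansion $\beta(1+\eta)$ with $\beta\in\Bbbk^\times$, where the series $\eta$ have no constant terms and linearly independent linear terms. Thus the $\eta$ are the images of the $\xi_k$ under a continuous automorphism of $\Bbbk\langle\!\langle\xi\rangle\!\rangle$.

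The Magnus homomorphism $\mZ[G]\to\mZ\langle\!\langle\xi\rangle\!\rangle$, which sends the $k$-th generator to $1+\xi_k$, is injective \cite[Section 4]{Fox}. It stays injective over $\Bbbk$, since integer vectors independent over $\mZ$ are independent over $\Bbbk$. Rescaling the generators by the constants $\beta$ is an automorphism of $\Bbbk[G]$. It follows that $\Bbbk[G]\to\cO_\gamma$ is injective. So Eq.~\eqref{swap} holds in $\Bbbk[G]$, with $B=CAC^{-1}$.

\emph{Step 2: comparison of coefficients.} Grade $\Bbbk[G]$ by the exponent sum of $C$. For a word $w$, let $\tilde w\in G$ be obtained by $u_i\mapsto A$ and $u_{i+1}\mapsto B$. The component of degree one in Eq.~\eqref{swap} is
\begin{equation}\label{degone}
\sum_{w',w''}\bigl(\langle f,w'u_{i+1}w''\rangle-\langle f,w'u_iw''\rangle\bigr)\,\tilde w'C\tilde w''=0.
\end{equation}
Call a pair $(w',w'')$ \emph{normal} if $w'$ does not end in $u_{i+1}$. The reduced form of $\tilde w$ arises by writing each maximal power $B^k$ as $CA^kC^{-1}$. For a normal pair, no further cancellation occurs in $\tilde w'C\tilde w''$. The middle $C$ can be recognized in this reduced word: it is the only $C$ for which the next letter from $\{C,C^{-1}\}$ to the right is absent or equals $C$. Hence distinct normal pairs give distinct elements of $G$.

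By $B^kC=CA^k$, a pair which is not normal gives the same element as a normal pair whose second word begins with $u_i$. Now let $(w',w'')$ be normal, with $w''$ not beginning with $u_i$. Then no other pair gives the element $\tilde w'C\tilde w''$. Its coefficient in Eq.~\eqref{degone} is therefore zero, which settles (M1).
\end{proof}

\begin{lemma}\label{connected}
Two words with the same length and the same descent set are connected by moves.
\end{lemma}
\begin{proof}
We first check that moves preserve descents. The two exchanged letters are adjacent in the alphabet, so only a neighbour equal to one of them can matter. For (M1), the factors allowed are $u_iu_i$, $u_iu_{i+1}$ and $u_{i+1}u_{i+1}$, and none is a descent. For (M2) they are $v_jv_j$, $v_jv_{j+1}$ and $v_{j+1}v_{j+1}$, and all are descents. The move (M3) exchanges the non-descents $u_1u_1$ and $v_1u_1$, or the descents $u_1v_1$ and $v_1v_1$.

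In a class of words connected by moves, choose $w$ with the least sum of indices. Every $u_{i+1}$ in $w$ is followed by $u_i$. Indeed, the leftmost $u_{i+1}$ violating this is not preceded by $u_{i+1}$, so (M1) would lower it. Likewise, every $v_{j+1}$ is followed by $v_j$.

If $m=0$, then $w$ is a concatenation of blocks $u_ku_{k-1}\cdots u_1$, and its non-descents are the boundaries between blocks. If $n=0$, then $w$ is a concatenation of blocks $v_kv_{k-1}\cdots v_1$, and its descents are the boundaries. In both cases, length and descent set determine $w$.

Let $n,m\geq1$. If $w$ contains some $u_i$ with $i\geq2$, it contains a factor $u_2u_1$, and this factor is not preceded by $u_2$. The moves $u_2u_1\to u_2v_1\to u_1v_1$ then contradict minimality. The letters $v_j$ with $j\geq2$ are excluded in the same way. Thus $w$ is a word in $u_1,v_1$. A letter other than the first equals $v_1$ exactly when it ends a descent, and the first letter can be changed by (M3). So length and descent set determine the class of $w$.
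\end{proof}

\begin{proof}[Proof of Theorem \ref{fundamental}]
Elements of the image are symmetric by Proposition \ref{basic}. If $u_1D=v_1D=0$, then
\[
t+v_1-D=(t+v_1)(1-D/t),\qquad t-u_1-D=(t-u_1)(1-D/t).
\]
So the substitution in Definition \ref{superdef}(2) fixes $(t+v_1)(t-u_1)^{-1}$, and with it the series in Eq.~\eqref{specseries}. Hence the image consists of supersymmetric polynomials.

Conversely, let $f$ be supersymmetric. By Lemmas \ref{moves} and \ref{connected}, $\langle f,w\rangle$ depends only on the length and descent set of $w$. By Theorem \ref{tableau} for $a=0$, the sum of all words of a given positive length and descent set is $R_{I;0}(x/y)$ for some $I$. Thus $f$ lies in the image for $a=0$. But the image is the algebra generated by the coefficients of $Q_mP_n^{-1}$, which does not depend on $a$.
\end{proof}

\subsection{Faithfulness and Stability under Extension}

Let $\Sym_{n|m}\subseteq\cP_{n|m}$ be the algebra of supersymmetric polynomials, filtered by the degree in the pseudo-roots. By Theorem \ref{fundamental}, the substitutions of Proposition \ref{basic}(2) restrict to morphisms between these algebras.

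\begin{theorem}[Extension Stability]\label{stability}
Let $a$ be any sequence.
\begin{enumerate}
\item For $n,m\geq1$, the map $\pi_{n|m}\colon\Sym^a\to\Sym_{n|m}$ is an isomorphism.
\item The kernel of $\pi_{n|0}$ is generated by the $\Lambda_{k;a}$ with $k>n$. With respect to the substitutions $x_n=a_{1-n}$, we have $\Sym^a\cong\varprojlim\Sym_{n|0}$ in the category of filtered algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), only injectivity remains to be shown. By Proposition \ref{basic}(2), $\pi_{1|1}$ factors through $\pi_{n|m}$, so we may take $n=m=1$. Then $\sigma^a$ specializes to $1+(x_1+y_1)(t-x_1)^{-1}$, and $S_k$ to $(x_1+y_1)x_1^{k-1}$. Hence
\begin{equation}\label{oneone}
\pi_{1|1}(f)=(x_1+y_1)\,\Phi(f)\big|_{H=x_1,\,V=y_1}\qquad\text{for }f\in\Sym^a_+.
\end{equation}
These elements have no constant term and $\Phi$ is injective, so $\pi_{1|1}$ is injective.

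For (2), Eqs.~\eqref{series} and \eqref{specseries} give
\[
P_n=\sum_{k\geq0}(-1)^k\pi_{n|0}(\Lambda_{k;a})\,N_{-k}/N_{-n}.
\]
For $k\leq n$, the quotient $N_{-k}/N_{-n}$ is a monic polynomial of degree $n-k$. Thus $\pi_{n|0}(\Lambda_{k;a})=0$ for $k>n$. For $k\leq n$, the top degree part of $\pi_{n|0}(\Lambda_{k;a})$ is
\[
e_k=\sum_{i_1>\ldots>i_k}u_{i_1}\cdots u_{i_k}.
\]
The lexicographically least word in $e_{k_1}\cdots e_{k_l}$ is $(u_{k_1}\cdots u_1)\cdots(u_{k_l}\cdots u_1)$, which determines $k_1,\ldots,k_l$. So these products are linearly independent, and the kernel is as claimed.

It also follows that the images of the monomials $\Lambda_{k_1;a}\cdots\Lambda_{k_l;a}$ with all $k_i\leq n$ and $\sum k_i\leq d$ form a basis for the elements of degree at most $d$ in $\Sym_{n|0}$. Hence $\pi_{n|0}$ is bijective in degrees at most $d$ once $n\geq d$. This gives the projective limit.
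\end{proof}

\begin{remark}\label{weak}
For $n=m=1$, the polynomial $x_1(x_1+y_1)$ is symmetric and vanishes under $x_1=z$, $y_1=-z$. By Eq.~\eqref{oneone}, it is not in the image of $\pi_{1|1}$. So condition (2) of Definition \ref{superdef} cannot be replaced by the literal cancellation property in Theorem \ref{fundamental}.
\end{remark}

\end{document}
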